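\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\SL{{\rm SL}}
\def\eps{\varepsilon}
\def\T{\mathsf{T}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\zk}{\mathfrak{k}}

\begin{document}

\title[The pigeonhole principle and Zaremba's conjecture]{On the pigeonhole principle and the modular form of Zaremba's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every prime $p$ divides a number $q<20(p+1)^4$ which is the denominator of a reduced fraction with all partial quotients equal to $1$ or $2$. This contains both theorems of Moshchevitin and Shkredov on the modular form of Zaremba's conjecture. The proof consists of the pigeonhole principle and one identity for $2\times 2$ matrices.
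\end{abstract}

\maketitle

\section{Introduction}

Every reduced fraction $a/q\in(0,1)$ has exactly one expansion
\begin{equation}\label{f:cf}
\frac aq=[0;b_1,\dots,b_s]=\cfrac{1}{b_1+\cfrac{1}{b_2+\dots+\cfrac{1}{b_s}}}
\end{equation}
with positive integer partial quotients $b_j$ and $b_s\ge2$.

Zaremba \cite{Zaremba} conjectured that each $q\ge 2$ has a numerator $a$ for which all $b_j$ are at most an absolute constant $\zk$. Bourgain and Kontorovich \cite{BK} confirmed this for almost all $q$. In the modular form of the problem one is given a prime $p$ and looks for a small multiple $q$ of $p$ with this property. After work of Hensley \cite{Hensley_mod} and of Magee, Oh and Winter \cite{MOW}, Moshchevitin and Shkredov \cite[Theorems 1 and 2]{MS} obtained $q=O(p^{30})$ with some absolute $\zk$, and $q=O(p^C)$ with $\zk=2$ and some large absolute $C$. We give a short proof of a statement which implies both results.

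\begin{theorem}\label{t:main}
For every prime $p$ there are coprime integers $0<a<q$ such that
\[
q\equiv 0\pmod p\,,\qquad q<20(p+1)^4\,,
\]
and each partial quotient of $a/q$ is $1$ or $2$.
\end{theorem}

The argument of \cite{MS} rests on the representation theory of $\SL_2(\F_p)$, on growth estimates going back to Helfgott \cite{Helfgott}, and on Hensley's count of fractions with bounded partial quotients. Growth in $\SL_2$ also underlies the later results. Shkredov \cite{Sh_Chevalley} replaced the exponent $30$ by $1+\eps$, with $\zk$ depending on $\eps$, and Lyamkin \cite{Lyamkin} reached any residue class with exponent $2+\eps$. The recent preprints of Shkredov \cite{Sh_Zaremba} and Zhang \cite{Zhang} give proofs of Zaremba's conjecture itself with a large $\zk$, the first covering prime denominators and the second all denominators. The proof of Theorem \ref{t:main} uses none of these results or tools.

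If we allow Hensley's count, the same method also recovers the theorem of \cite{Sh_Chevalley}.

\begin{theorem}[Shkredov]\label{t:eps}
For every $\eps>0$ there is $\zk(\eps)$ such that each prime $p$ divides the denominator $q=O_\eps(p^{1+\eps})$ of a reduced fraction whose partial quotients do not exceed $\zk(\eps)$.
\end{theorem}

The idea is as follows. Among any $p+2$ fractions there are two, $u/v$ and $u'/v'$, with $p\mid uv'-u'v$. If both have small partial quotients, then $|uv'-u'v|$ turns out to be itself the denominator of a fraction with small partial quotients.

Both steps have predecessors. It is noted in the introduction of \cite{Sh_Chevalley} that for a large set $A$ the pigeonhole principle finds a nontrivial element of $AA^{-1}$ in a given subgroup, but that in Zaremba's problem one cannot assume $A=A^{-1}$. Lemma \ref{l:det} below removes this obstacle, in effect by exchanging the inverse for a transpose. The lemma is a matrix version of the classical rule for removing negative partial quotients. That rule also lies behind the folding lemma \cite{MF}, \cite{PS}, which was applied to special denominators in Zaremba's problem in \cite{Nied}, \cite{Shulga}. Our contribution is the combination of the two steps, which to our knowledge is new. The method is specific to the residue class $0$, and it does not give $q=p$.

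\section{Definitions}

Vectors are columns, $G^\T$ is the transpose of $G$, and $\det(x,y)=x_1y_2-x_2y_1$ for $x,y\in\Z^2$. Thus $\det(Gx,Gy)=\det(x,y)$ for $G\in\SL_2(\Z)$. For a vector or a matrix, $\|\cdot\|$ is the square root of the sum of the squares of the entries; by the Cauchy--Schwarz inequality, $\|Gx\|\le\|G\|\|x\|$. A \emph{word} in two matrices is a finite, possibly empty, sequence of them. In formulas a word stands for the product of its letters.

Put
\[
g_b=\begin{pmatrix}0&1\\1&b\end{pmatrix}=g_b^\T\,,\qquad e=\begin{pmatrix}0\\1\end{pmatrix}.
\]
The matrix $g_b$ sends a coprime pair $(u,v)$ to the coprime pair $(v,u+bv)$, that is, it sends $u/v$ to $1/(b+u/v)$. By induction, the reduced fraction \eqref{f:cf} satisfies
\begin{equation}\label{f:matrix}
\begin{pmatrix}a\\q\end{pmatrix}=g_{b_1}\cdots g_{b_s}e\,,\qquad\text{and so}\qquad q=e^\T g_{b_1}\cdots g_{b_s}e\,.
\end{equation}

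\section{On determinants and transposition}

\begin{lemma}\label{l:det}
Let $X\in\SL_2(\Z)$ be a matrix whose upper right entry exceeds its lower left entry by $1$. Then for all $x,y\in\Z^2$
\[
\det(Xx,X^\T y)=x^\T Xy\,.
\]
\end{lemma}

\begin{proof}
Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $\det(x,y)=x^\T Jy$ and $J^2=-I$. The hypotheses say that $X^\T JX=J$ and $X^\T=X-J$. Hence
\[
X^\T JX^\T=X^\T J(X-J)=J+X^\T=X\,.\qedhere
\]
\end{proof}

\section{On denominators divisible by $p$}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let
\[
X=g_1g_2=\begin{pmatrix}1&2\\1&3\end{pmatrix},\qquad Y=g_2g_1=X^\T,\qquad z=g_2e=\begin{pmatrix}1\\2\end{pmatrix},
\]
and choose $n$ with $p+1<2^n\le 2(p+1)$. There are $2^n$ words of length $n$ in $X,Y$, while $\F_p^2$ is the union of $p+1$ lines through the origin. So for two different words $W,W'$ of length $n$ the vectors $Wz$ and $W'z$ lie on the same line modulo $p$.

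Look at the first position where these words differ. Interchanging them if necessary, we have $W=PXU$ and $W'=PYV$, where $P,U,V$ are words of length at most $n-1$. The number $q:=\det(Wz,W'z)$ is divisible by $p$. Since $\det P=1$, Lemma \ref{l:det} gives
\[
q=\det(XUz,YVz)=z^\T U^\T XVz=e^\T\big(g_2\,U^\T XV\,g_2\big)e\,.
\]
Transposition interchanges $X$ and $Y$, so $U^\T$ is again a word in $X,Y$. The matrix in brackets is therefore a product $g_{b_1}\cdots g_{b_s}$ with all $b_j\in\{1,2\}$ and $b_s=2$. By \eqref{f:matrix}, $q$ is the denominator of the reduced fraction $[0;b_1,\dots,b_s]$; in particular, $q>0$.

Finally, the word $U^\T XV$ has at most $2n-1$ letters, $\|X\|=\|Y\|=\sqrt{15}$ and $\|z\|^2=5$. Hence
\[
q\le 5\big(\sqrt{15}\big)^{2n-1}<5\cdot4^{2n-1}=\tfrac54\,(2^n)^4\le 20(p+1)^4\,.\qedhere
\]
\end{proof}

For example, $XYz=(19,27)^\T$ and $YYz=(11,30)^\T$ are proportional modulo $13$, and their determinant is $273=13\cdot 21$. Here $U=V=Y$ and $U^\T XV=XXY$, and indeed $[0;2,1,2,1,2,2,1,2]=100/273$.

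\begin{remark}
The prime $p$ can be replaced by any integer $m\ge2$. The vectors $Wz$ have coprime coordinates, so they define points of the projective line over $\Z/m\Z$. This line has $m\prod_{\ell\mid m}(1+1/\ell)\le m(1+\ln m)$ points, where $\ell$ runs over primes. The same proof gives a multiple $q$ of $m$ with $q=O(15^n)$ and $2^n\le 2m(1+\ln m)$. Since $\log_2 15<4$, we get $q=O(m^4)$.
\end{remark}

\bigskip

The rest of the paper concerns Theorem \ref{t:eps} only. For $M\ge2$ and $Q\ge 2$ let $F_M(Q)$ be the set of reduced fractions in $(0,1)$ with denominator at most $Q$ and partial quotients at most $M$. Hensley \cite{Hensley_I}, \cite{Hensley_II} proved that there are numbers $c_M,w_M>0$, with $w_M\to1$ as $M\to\infty$, such that
\begin{equation}\label{f:Hensley}
|F_M(Q)|\ge c_MQ^{2w_M}\qquad\text{for all } Q\ge 2\,.
\end{equation}

\begin{lemma}\label{l:general}
Let $u/v,\,u'/v'\in F_M(Q)$, and suppose that $q=|uv'-u'v|\ge2$. Then $q$ is the denominator of a reduced fraction with partial quotients at most $2M+2$.
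\end{lemma}

\begin{proof}
Put $R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $L=R^\T$ and $t=(1,1)^\T$. We have $g_b=L^bg_0$ and $g_be=L^{b-1}t$. Also, $g_0$ is an involution which fixes $t$ and conjugates $L$ to $R$. So the vector in \eqref{f:matrix} can be written as
\begin{equation}\label{f:LR}
g_{b_1}\cdots g_{b_s}e=L^{b_1}R^{b_2}L^{b_3}\cdots t\,,
\end{equation}
where the last exponent is $b_s-1$ instead of $b_s$. In particular, $(u,v)^\T=Wt$ and $(u',v')^\T=W't$ for two different words $W,W'$ in $L,R$ whose runs of equal letters have length at most $M$.

We claim that $q=t^\T Zt$ for a word $Z$ in which the runs of $L$ have length at most $M$ and the runs of $R$ have length at most $2M+1$. Up to interchanging $W$ and $W'$, there are two cases.

If $W=PRU$ and $W'=PLV$, then Lemma \ref{l:det} with $X=R$ proves the claim with $Z=U^\T RV$.

Otherwise $W'=WV$ with $V$ nonempty, and $q=|\det(t,Vt)|$ is the absolute difference of the coordinates of $Vt$. Each of $L,R$ keeps one coordinate of a vector and replaces the other by the sum of the two. Hence $q$ is a coordinate of $V_1t$, where $V_1$ is $V$ without its first letter. For the same reason, each coordinate of $V_1t$ is either $1$ or the sum $t^\T Zt$ of the coordinates of $Zt$ for some final segment $Z$ of $V_1$. As $q\ge2$, the claim follows.

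Now $q$ is the second coordinate of $LZt$, and all runs in $LZ$ have length at most $2M+1$. Reading \eqref{f:LR} from right to left, we get a reduced fraction with denominator $q$ and partial quotients at most $2M+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eps}]
Fix $M$ with $1/w_M\le1+\eps$. By \eqref{f:Hensley} there is $Q=O_M(p^{1/(2w_M)})$ with $|F_M(Q)|>p+1$. So for two different fractions $u/v,\,u'/v'\in F_M(Q)$ the vectors $(u,v)^\T$ and $(u',v')^\T$ lie on the same line through the origin modulo $p$. Then $q=|uv'-u'v|$ is a positive multiple of $p$, and $q\le Q^2=O_\eps(p^{1+\eps})$. Lemma \ref{l:general} gives the theorem with $\zk(\eps)=2M+2$.
\end{proof}

\end{document}
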